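\documentclass{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{lemm}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The maximal Cauchy Integral on rectifiable Jordan curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B20, 30E20, 28A75}
\keywords{Cauchy integral, Cotlar's inequality, rectifiable curve, beta numbers, Riesz transform}

\begin{abstract}
We determine all rectifiable Jordan curves on which the Cauchy Integral satisfies $T_*f\lesssim M^2(Tf)$. Puliatti solved this problem for asymptotically conformal chord-arc curves, with truncations defined by a bilipschitz parametrization. We remove all three assumptions. We also treat the usual truncations by discs, for which the inequality holds exactly when $\beta(z,r)\lesssim 1/|\log r|$ at small scales. In contrast, for the vector Riesz transform of a real function the inequality holds on every chord-arc curve, and on the boundary of every bounded Lipschitz domain in any dimension.
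\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a smooth homogeneous Calder\'on--Zygmund operator in $\R^n$, let $T_*$ be the supremum of its truncations and let $M$ be the Hardy--Littlewood maximal operator. Cotlar's inequality bounds $T_*f$ by a multiple of $M(Tf)+Mf$. Motivated by the David--Semmes problem, Mateu and Verdera \cite{MV} asked when $T_*f$ can be controlled by $Tf$ alone. Even higher order Riesz transforms satisfy $T_*f\le C\,M(Tf)$ (see \cite{MOV}), and odd ones satisfy
\begin{equation}\label{odd}
T_*f\le C\,M^2(Tf),
\end{equation}
where $M^2=M\circ M$ (see \cite{MOPV}).

For the Cauchy Integral on a curve, \eqref{odd} depends on the geometry. Girela-Sarri\'on \cite{G} proved that it fails at a corner, and that it holds on closed $C^1$ curves whose tangent has modulus of continuity $O(1/|\log\delta|)$. Puliatti \cite{P} considered an asymptotically conformal chord-arc curve with a bilipschitz parametrization $\gamma$, and truncated the integral by removing symmetric intervals of the parameter. He proved that \eqref{odd} is then equivalent to
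\begin{equation}\label{pul}
|\gamma(x+\ep)+\gamma(x-\ep)-2\gamma(x)|\le C\,\frac{\ep}{|\log\ep|}
\end{equation}
for all $x$ and all small $\ep$. In this paper we solve the problem for every rectifiable Jordan curve. We do so both for the truncations given by an arbitrary parametrization and for the usual truncations by discs.

Let $\Gamma\subset\CC$ be a positively oriented rectifiable Jordan curve, with arc length $\mu$. Write $D(z,r)$ for the open disc and $B(z,r)=\Gamma\cap D(z,r)$. If $U$ is a neighborhood of $z$ in $\Gamma$, set
\[
T_Uf(z)=\frac1{\pi i}\int_{\Gamma\setminus U}\frac{f(w)}{w-z}\,dw .
\]
The Cauchy Integral $Tf(z)=\lim_{r\to0}T_{B(z,r)}f(z)$ exists almost everywhere for $f\in L^1(\mu)$ (see \cite{T}). We put
\[
T_*f(z)=\sup_{r>0}|T_{B(z,r)}f(z)|,\qquad Mf(z)=\sup_{r>0}\fint_{B(z,r)}|f|\,d\mu .
\]
By a \emph{parametrization} we mean any continuous, positively oriented map $\gamma$ of $\R$ onto $\Gamma$ which has a period $P$ and is injective on $[0,P)$. For $z=\gamma(x)$ let $\Gamma_{z,\ep}=\gamma((x-\ep,x+\ep))$. Using these arcs in place of the sets $B(z,r)$ we obtain operators $T_*^\gamma$ and $M_\gamma$, which are the ones studied in \cite{P}. Finally, let $\mathcal R$ be the linear span of the functions $f_\xi(w)=1/(w-\xi)$, $\xi\notin\Gamma$, and let
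\[
\omega(t)=\frac1{\log(e+1/t)},\qquad t>0 .
\]

\begin{theor}\label{t1}
Let $\Gamma$ be a rectifiable Jordan curve and let $\gamma$ be any parametrization of $\Gamma$. The following are equivalent.
\begin{enumerate}
\item[(a)] $T^\gamma_*f(z)\le C\,M_\gamma^2(Tf)(z)$ for all $z\in\Gamma$ and $f\in L^2(\mu)$.
\item[(b)] $\|T^\gamma_*f\|_{L^\infty(\mu)}\le C\,\|Tf\|_{L^\infty(\mu)}$ for all $f\in\mathcal R$.
\item[(c)] For all $x\in\R$ and $0<\ep\le P/4$,
\begin{equation}\label{Z}
|\gamma(x+\ep)+\gamma(x-\ep)-2\gamma(x)|\le C\,\omega(\ep)\,|\gamma(x+\ep)-\gamma(x-\ep)| .
\end{equation}
\end{enumerate}
\end{theor}

For bilipschitz $\gamma$, conditions \eqref{Z} and \eqref{pul} coincide, so Theorem \ref{t1} contains the theorem of \cite{P}. Our main result identifies the curves themselves. It uses the numbers of Jones \cite{J},
\[
\beta(z,r)=\min_{L}\sup_{w\in B(z,r)}\frac{\dist(w,L)}{r},
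\]
where $L$ ranges over the lines through $z$.

\begin{theor}\label{t2}
For a rectifiable Jordan curve $\Gamma$ the following are equivalent.
\begin{enumerate}
\item[(a)] $T_*f(z)\le C\,M^2(Tf)(z)$ for all $z\in\Gamma$ and $f\in L^2(\mu)$.
\item[(b)] $\|T_*f\|_{L^\infty(\mu)}\le C\,\|Tf\|_{L^\infty(\mu)}$ for all $f\in\mathcal R$.
\item[(c)] $\beta(z,r)\le C\,\omega(r)$ for all $z\in\Gamma$ and $r>0$.
\item[(d)] The arc-length parametrization of $\Gamma$ satisfies \eqref{Z}.
\item[(e)] Some parametrization of $\Gamma$ satisfies \eqref{Z}.
\end{enumerate}
A curve with these properties is chord-arc and asymptotically conformal.
\end{theor}

Thus the geometric hypotheses of \cite{P} are consequences of the inequality. We do not even assume that $T$ is bounded on $L^2(\mu)$. Conditions (b) show that no new curves appear if $M^2$ is replaced by a higher iterate of $M$.

The hardest implication is (b)$\Rightarrow$(c) in Theorem \ref{t2}. The quantity attached to a disc truncation only measures how far $\Gamma$ is from bisecting a circle. A cross, or a family of equally spaced parallel lines, bisects every circle centered on it, so such limit configurations have to be excluded. Carleson's $\varepsilon$-function is a larger quantity of the same kind, and its power decay is known to imply smoothness \cite{C,CET}. We borrow the use of radial averages and real-analytic zero sets from Jaye, Tolsa and Villa \cite{JTV}. Reflection-invariant systems of lines arise as in the work of Agranovsky and Quinto \cite{AQ} on circular means.

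The restriction on the curve disappears if one integrates real functions against arc length. For an $n$-dimensional surface $\Gamma\subset\R^{n+1}$ with surface measure $\mu$, consider the vector Riesz transform
\[
Rf(z)=\operatorname{p.v.}\int_\Gamma\frac{w-z}{|w-z|^{n+1}}\,f(w)\,d\mu(w),
\]
and define $R_*$ and $M$ by means of balls, as above.

\begin{theor}\label{t3}
Let $\Gamma$ be a chord-arc Jordan curve in the plane, or the boundary of a bounded Lipschitz domain in $\R^{n+1}$. Then
\[
R_*f(z)\le C\,M^2(Rf)(z)
\]
for all $z\in\Gamma$ and all real $f\in L^2(\mu)$.
\end{theor}

Section 2 contains the two analytic lemmas on which everything rests. Section 3 relates $\beta$ numbers to second differences. The three theorems are proved in Sections 4, 5 and 6.

We write $X\lesssim Y$ if $X\le CY$, and $X\approx Y$ if also $Y\lesssim X$. Constants may depend on $\Gamma$, on $\gamma$ and on the constants in the hypotheses. The word ``small'' always means small uniformly in the point of the curve.

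\section{Two preliminary Lemmas}

Let $s$ equal $1$ inside $\Gamma$, $-1$ outside, and $0$ on $\Gamma$. Let $dA$ denote area. Green's formula reads
\begin{equation}\label{green}
\int_\Gamma\psi\,dw=i\int(1+s)\,\bar\partial\psi\,dA,\qquad\psi\in C^1(\CC),
\end{equation}
so that $\bar\partial s=i\,dw|_\Gamma$ as distributions. It is classical that $T1=1$ almost everywhere. Partial fractions then give $Tf_\xi=-s(\xi)f_\xi$, so $T$ is an involution of $\mathcal R$. Since $\Gamma$ has zero area, $\mathcal R$ is dense in $C(\Gamma)$ by the Hartogs--Rosenthal theorem.

If $\chi:\Gamma\to[0,1]$ is a Borel function equal to $1$ near $z$, set
\[
T_\chi f(z)=\frac1{\pi i}\int_\Gamma\frac{(1-\chi(w))f(w)}{w-z}\,dw,\qquad F_\chi=1-T_\chi1(z).
\]
We write $F_U$ when $\chi=1_U$. For arcs, $F_U$ and the kernel $k$ below are, up to constant factors, the objects used in \cite{P}, following \cite{G}. We obtain $k$ by duality, which requires no regularity of the curve.

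\begin{lemm}\label{dual}
Let $K\subset\Gamma$ be the support of $\chi$, and put
\[
k(\xi)=\frac1{\xi-z}\Big(F_\chi-\frac1{\pi i}\int_\Gamma\frac{\chi(w)}{w-\xi}\,dw\Big),\qquad\xi\in\CC\setminus K .
\]
If $|T_\chi f(z)|\le C_0\|Tf\|_\infty$ for all $f\in\mathcal R$, then
\begin{equation}\label{L1}
\int_{\Gamma\setminus K}|k|\,d\mu\le\pi C_0 .
\end{equation}
Suppose in addition that $K\subset\overline{D(z,r)}$, where $4r<\diam\Gamma$, and that
\begin{equation}\label{tail}
\Big|k(\xi)-\frac{F_\chi}{\xi-z}\Big|\le\frac{2r}{|\xi-z|^2},\qquad|\xi-z|\ge2r .
\end{equation}
Then $|F_\chi|\log\frac{\diam\Gamma}{4r}\le\pi C_0+1$.
\end{lemm}

\begin{proof}
The functional $g\mapsto T_\chi(Tg)(z)$ on $\mathcal R$ is represented by a measure $\nu$ on $\Gamma$ with $\|\nu\|\le C_0$. For $\xi\notin\Gamma$, partial fractions give $T_\chi f_\xi(z)=s(\xi)/(\xi-z)+k(\xi)$. Hence
\[
\int\frac{d\nu(w)}{w-\xi}=-s(\xi)\,T_\chi f_\xi(z)=-\frac1{\xi-z}-s(\xi)k(\xi).
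\]
Apply $\bar\partial$ in $\CC\setminus K$, where $k$ is holomorphic. We get
\begin{equation}\label{nu}
\pi\nu=k\,\bar\partial s=ik\,dw\quad\text{on }\Gamma\setminus K,
\end{equation}
which proves \eqref{L1}. Since $\Gamma$ is connected, the image of $\mu$ under $\xi\mapsto|\xi-z|$ dominates Lebesgue measure on $(0,\frac12\diam\Gamma)$. Therefore \eqref{tail} gives
\[
\pi C_0\ge\int_{2r}^{\frac12\diam\Gamma}\Big(\frac{|F_\chi|}t-\frac{2r}{t^2}\Big)_+dt\ge|F_\chi|\log\frac{\diam\Gamma}{4r}-1 .\qedhere
\]
\end{proof}

We shall use two kinds of cutoff.

\subsection*{Arcs}
Let $U=\Gamma_{z,\ep}$, where $z=\gamma(x)$ and $\ep\le P/4$. Let $a=\gamma(x-\ep)$ and $b=\gamma(x+\ep)$. Then \eqref{tail} holds with $r=\diam U$, because by Cauchy's theorem the integral over $U$ can be taken over the segment $[a,b]$. Moreover $e^{\pi iF_U}=(b-z)/(z-a)$, and so
\begin{equation}\label{exp}
\frac{a+b-2z}{b-a}=\frac{e^{\pi iF_U}-1}{e^{\pi iF_U}+1}.
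\end{equation}

\subsection*{Discs}
Let $\Phi_r$ be the class of nonnegative radial functions in $C_c^\infty(D(0,r)\setminus\{0\})$ with integral $1$. For $\phi\in\Phi_r$ take $\chi(w)=\int_{|y|>|w-z|}\phi(y)\,dA(y)$. Then $T_\chi$ is an average of the operators $T_{B(z,t)}$, and $\bar\partial\chi(w)=-\pi(w-z)\phi(w-z)$. By \eqref{green},
\begin{equation}\label{radial}
F_\chi=-s*\phi(z),\qquad k(\xi)=\int\frac{s(w)\phi(w-z)}{w-\xi}\,dA(w)\quad\text{for }|\xi-z|>r .
\end{equation}
Again \eqref{tail} holds.

Let $\beta^*(z,r)$ be the least $\delta\ge0$ for which there is a unit vector $v$ such that
\[
s(w)=\sign\langle w-z,v\rangle\quad\text{whenever } w\in D(z,r)\text{ and }|\langle w-z,v\rangle|>\delta r .
\]
Clearly $\beta\le\beta^*\le1$. If the support of $\phi\in\Phi_r$ shrinks to the circle of radius $r$, then $\chi\to1_{B(z,r)}$ on $\Gamma$. Hence \eqref{radial} yields
\begin{equation}\label{Fbeta}
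|F_{B(z,r)}|\lesssim\beta^*(z,r).
\end{equation}

\medskip
The second lemma isolates the only term which can violate \eqref{odd}. It combines the standard sharp function estimate with Cotlar's argument. Recall that $\Gamma$ is chord-arc if the shorter arc between any two points has length at most a constant times their distance. In this case $\mu(B(z,r))\approx r$ for $r\le2\diam\Gamma$, and $T$ is bounded on $L^2(\mu)$ by David's theorem \cite{D}. Hence $T$ is of weak type $(1,1)$, and $T^2=I$ by the density of $\mathcal R$. We write $f_B$ for the mean of $f$ on $B$.

\begin{lemm}\label{key}
Let $\Gamma$ be chord-arc, $f\in L^2(\mu)$, $z\in\Gamma$ and $m=M^2(Tf)(z)$. Let $B=B(z,r)$ with $r\le2\diam\Gamma$, and let $B(z,r/4)\subset U\subset B$. Then
\begin{equation}\label{osc}
\fint_B|f-f_B|\,d\mu\lesssim m,\qquad\fint_B|f|\,d\mu\lesssim\frac m{\omega(r)},
\end{equation}
and
\begin{equation}\label{main}
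|T_Uf(z)+F_U\,f_B|\lesssim m .
\end{equation}
\end{lemm}

\begin{proof}
Put $g=Tf$, so that $f=Tg$. Since $\mu$ is doubling, $Mg(z)\lesssim m$. By the weak $(1,1)$ and $L^2$ bounds, $\fint_B|T(g1_{2B})|\,d\mu$ is controlled by the normalized $L\log L$ norm of $g$ on $2B$. By Stein's theorem \cite{S}, which holds for doubling measures, this norm is controlled by the mean of $Mg$ on a fixed dilate of $B$. Thus
\[
\fint_B|T(g1_{2B})|\,d\mu\lesssim m .
\]
The smoothness of the kernel shows that $T(g1_{\Gamma\setminus2B})$ oscillates by at most $C\,Mg(z)$ on $B$. This proves the first part of \eqref{osc}. Taking $B=\Gamma$ in the last display gives $\fint_\Gamma|f|\,d\mu\lesssim m$. The second part follows by telescoping over the balls $2^jB$.

Now let $h=f-f_B$. Then $\fint_{2^jB}|h|\,d\mu\lesssim(j+1)m$, so for $\zeta\in B(z,r/8)$ we have
\[
|T(h1_{\Gamma\setminus U})(\zeta)-T_Uh(z)|\lesssim\sum_{j\ge0}2^{-j}(j+1)\,m\lesssim m .
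\]
Since $T1=1$, almost everywhere
\[
T(h1_{\Gamma\setminus U})=g-f_B-T(h1_U).
\]
By Chebyshev's inequality and the weak $(1,1)$ bound, $|g|+|T(h1_U)|\lesssim m$ on a subset of $B(z,r/8)$ of positive measure. Therefore $|T_Uh(z)+f_B|\lesssim m$. This is \eqref{main}, because $T_Uf(z)=T_Uh(z)+(1-F_U)f_B$.
\end{proof}

\section{Flatness and second differences}

Let $z_j\in\Gamma$ and $r_j\to0$, and set $\Gamma_j=(\Gamma-z_j)/r_j$ and $s_j(w)=s(z_j+r_jw)$. Along a subsequence, $\dist(\cdot,\Gamma_j)\to\dist(\cdot,E)$ locally uniformly for some closed set $E\ni0$, and $s_j\to S$ weak-$*$ in $L^\infty(\CC)$. We call $E$, or the pair $(E,S)$, a \emph{blow-up} of $\Gamma$. Off $E$ the function $S$ is locally constant, with values $\pm1$.

The curve has \emph{bounded turning} if any two points $a,b\in\Gamma$ are joined by a subarc of diameter at most $C|a-b|$. The next lemma is due to Kinneberg \cite[Proposition 5.4]{K}. We include the short proof.

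\begin{lemm}\label{turn}
If every blow-up of $\Gamma$ is connected, then $\Gamma$ has bounded turning.
\end{lemm}

\begin{proof}
We claim that there is $N$ such that any $a,b\in\Gamma$ with $|a-b|<1/N$ are joined by a chain of points of $\Gamma$ with at most $N$ steps, each of length at most $|a-b|/2$. Otherwise take a bad pair $a_N,b_N$ for each $N$, and blow up at $a_N$ at scale $|a_N-b_N|$. The limit is connected, so it contains a finite chain with steps less than $1/4$ between the two limit points. Approximating this chain gives a contradiction.

By iteration, $a$ and $b$ are joined by arbitrarily fine chains in the compact set $\Gamma\cap\overline{D(a,N|a-b|)}$. Hence they lie in the same component of this set. Pairs with $|a-b|\ge1/N$ need no argument.
\end{proof}

\begin{lemm}\label{sides}
Assume that $\sup_z\beta(z,r)\to0$ as $r\to0$. Then $\beta^*(z,r)=\beta(z,r)$ for small $r$, and $\Gamma$ has bounded turning.
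\end{lemm}

\begin{proof}
Choose $r_0$ so that $\beta\le1/20$ at all scales up to $r_0$. Let $p\notin\Gamma$ satisfy $d=\dist(p,\Gamma)\le r_0/5$. Let $q\in\Gamma$ be a nearest point and let $L$ realize $\beta(q,5d)$. Move $p$ a distance $2d$ perpendicularly away from $L$, to a point $p'$. The segment $[p,p']$ misses $\Gamma$: each of its points is either in $D(p,d)$, or in $D(q,5d)$ at distance at least $d$ from $L$. Moreover $\dist(p',\Gamma)\ge3d/2$.

Let $z\in\Gamma$, $r\le r_0$ and $t=r/8$. Start from a point of $D(z,t)$ in either component of $\CC\setminus\Gamma$, and repeat this move until the distance to $\Gamma$ is at least $t$. The total displacement is at most $6t$. So both components contain a disc of radius $r/8$ inside $D(z,r)$.

Remove from $D(z,r)$ the closed strip which realizes $\beta(z,r)$. Two convex caps remain, both disjoint from $\Gamma$, and each of our two discs meets a cap. Hence the caps lie in different components, that is, $\beta^*(z,r)=\beta(z,r)$. It follows that every blow-up is a whole line, and Lemma \ref{turn} applies.
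\end{proof}

\begin{lemm}\label{length}
Assume that $\beta(z,r)\lesssim\omega(r)$. If $a,b\in\Gamma$ and $|a-b|$ is small, then the length $l(a,b)$ of the shorter arc between them satisfies
\begin{equation}\label{smooth}
l(a,b)\le\big(1+C\omega(|a-b|)\big)\,|a-b| .
\end{equation}
In particular $\Gamma$ is chord-arc and asymptotically conformal. Moreover, the arc-length parametrization satisfies \eqref{Z}.
\end{lemm}

\begin{proof}
We use Pythagoras' theorem as in \cite{J}. Let $d=|a-b|$. By Lemma \ref{sides} there is an arc $J$ from $a$ to $b$ with $\diam J\lesssim d$. As $d$ is small, every subarc of $J$ also has diameter comparable to its chord. Choose $c\in J$ equidistant from $a$ and $b$. The hypothesis at a scale comparable to $d$ shows that $c$ is within $C\omega(d)d$ of the line through $a$ and $b$. Hence
\[
|c-a|=|c-b|\le\tfrac12d\,\big(1+C\omega(d)^2\big)\le\tfrac34d .
\]
Repeat the construction on the two subarcs, and so on. The diameters of the subarcs tend to $0$, so the lengths of the inscribed polygons tend to $\mu(J)$. Thus
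\[
\mu(J)\le d\prod_{j\ge0}\Big(1+C\omega\big((3/4)^jd\big)^2\Big).
\]
Since $\sum_j\omega((3/4)^jd)^2\approx\sum_j(j+1/\omega(d))^{-2}\approx\omega(d)$, we obtain \eqref{smooth}.

Let $\gamma$ be the arc-length parametrization and let $\ep$ be small. Put $u_1=\gamma(x)-\gamma(x-\ep)$ and $u_2=\gamma(x+\ep)-\gamma(x)$. By \eqref{smooth}, both vectors have modulus $\ep+O(\ep\,\omega(\ep))$, and $|u_1+u_2|\ge\ep$. By hypothesis, both are within $C\ep\,\omega(\ep)$ of a line $\R v$, with $|v|=1$. So each equals $\pm\ep v+O(\ep\,\omega(\ep))$, and the signs agree. This gives \eqref{Z} for small $\ep$. For the remaining $\ep\le P/4$ it holds by compactness.
\end{proof}

For the converse direction, given a parametrization $\gamma$ we set
\[
\eta(\ep)=\sup_{x\in\R,\ 0<t\le\ep}\frac{|\gamma(x+t)+\gamma(x-t)-2\gamma(x)|}{|\gamma(x+t)-\gamma(x-t)|}.
\]

\begin{lemm}\label{param}
Assume that $\eta(\ep)\to0$ as $\ep\to0$. Let $z=\gamma(x)$ and $d=|\gamma(x+\ep)-\gamma(x-\ep)|$. For small $\ep$,
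\[
\ep^2\lesssim d\lesssim\ep^{1/2},\qquad B(z,d/4)\subset\Gamma_{z,\ep}\subset B(z,d),\qquad\beta(z,d/4)\lesssim\eta(\ep).
\]
In particular, \eqref{Z} implies $\beta(z,r)\lesssim\omega(r)$.
\end{lemm}

\begin{proof}
Fix $\ep_0\le P/4$ with $\eta(\ep_0)\le1/4$. For an interval $I=[u,v]$ with $|I|\le2\ep_0$ let $d(I)=|\gamma(v)-\gamma(u)|$. Each half $I'$ of $I$ satisfies
\[
\tfrac38\,d(I)\le d(I')\le\tfrac58\,d(I).
\]
Since $d(I)\approx1$ when $\ep_0\le|I|\le2\ep_0$, iteration gives the first assertion.

The piecewise affine interpolants of $\gamma$ at the dyadic points of $I$ of generations $j$ and $j+1$ differ by at most $\frac12\eta(|I|/2)(5/8)^jd(I)$. Summing over $j$, we find that $\gamma(I)$ lies within $\frac43\eta(|I|/2)\,d(I)$ of its chord. In particular it lies within $\frac43d(I)$ of each of its endpoints.

Applied to $[x-\ep,x]$ and $[x,x+\ep]$, this gives $\Gamma_{z,\ep}\subset B(z,d)$. Applied to the interval between $x$ and $y$, where $\ep\le|y-x|\le\ep_0$, it gives $\frac38d\le\frac43|\gamma(y)-z|$, so that $|\gamma(y)-z|>d/4$. For $\ep_0\le|y-x|\le P/2$ the distance $|\gamma(y)-z|$ is bounded below. This proves the second assertion. The third follows from the second and the estimate for the distance to the chord.

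Finally, $\omega(d)\approx\omega(\ep)$, and by continuity every small $r$ equals $d/4$ for some small $\ep$.
\end{proof}

\section{The proof of Theorem \ref{t1}}

The implication (a)$\Rightarrow$(b) is clear.

Assume (b). For fixed $\ep$ and $f\in\mathcal R$, the function $z\mapsto T_{\Gamma_{z,\ep}}f(z)$ is continuous, so it is bounded by $C\|Tf\|_\infty$ at every point. Lemma \ref{dual} for the arc $U=\Gamma_{z,\ep}$ gives
\[
|F_U|\lesssim\omega(\diam U)\quad\text{for small }\ep .
\]
Since $\gamma$ is uniformly continuous, \eqref{exp} shows that $\eta(\ep)\to0$. Now Lemma \ref{param} gives $\diam U\lesssim\ep^{1/2}$, whence $|F_U|\lesssim\omega(\ep)$. A second use of \eqref{exp} proves \eqref{Z} for small $\ep$. The remaining $\ep$ are covered by compactness.

Assume (c). By Lemmas \ref{param}, \ref{sides} and \ref{length}, the curve is chord-arc, satisfies \eqref{smooth}, and has $\beta^*(z,r)\lesssim\omega(r)$. The inclusions in Lemma \ref{param} then give $Mg\lesssim M_\gamma g$ pointwise for every $g$. So it is enough to prove that $|T_Uf(z)|\lesssim m$, where $U=\Gamma_{z,\ep}$ and $m=M^2(Tf)(z)$.

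If $\ep$ is bounded below, then $|T_Uf(z)|\lesssim\int_\Gamma|f|\,d\mu\lesssim m$ by \eqref{osc}. Let $\ep$ be small and let $d$ be as in Lemma \ref{param}. By \eqref{Z}, both endpoints of $U$ are at distance $\frac d2(1+O(\omega(d)))$ from $z$. By \eqref{smooth}, both $U$ and $B(z,d/2)$ therefore lie between the two arcs
\[
\big\{w\in\Gamma:\ l(z,w)<\tfrac d2\big(1\pm C\omega(d)\big)\big\}.
\]
Hence $|F_U-F_{B(z,d/2)}|\lesssim\omega(d)$, and \eqref{Fbeta} gives $|F_U|\lesssim\omega(d)$. Lemma \ref{key} with $r=d$ yields
\[
|T_Uf(z)|\lesssim m+\omega(d)\,|f_{B(z,d)}|\lesssim m ,
\]
which completes the proof.\qed

\begin{rem*}
There is no curve and no point $z$ for which $M_\gamma^2$ can be replaced by $M_\gamma$ in (a). Otherwise, for $U=\Gamma_{z,\ep}$, the measure $\nu$ in the proof of Lemma \ref{dual} would satisfy $|\int g\,d\nu|\le CM_\gamma g(z)$ for $g\in\mathcal R$, and so for $g\in C(\Gamma)$. If $g$ vanishes on $U$, then $M_\gamma g(z)\le\|g\|_{L^1(\mu)}/\mu(U)$. By \eqref{nu}, $k$ would be bounded on $\Gamma\setminus\overline U$. But $|k|$ tends to infinity at the endpoints of $U$.
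\end{rem*}

\section{The proof of Theorem \ref{t2}}

Lemmas \ref{length} and \ref{param} show that (c), (d) and (e) are equivalent and that they imply the last sentence of the theorem. If (c) holds, then $|F_{B(z,r)}|\lesssim\omega(r)$ by Lemma \ref{sides} and \eqref{Fbeta}, and Lemma \ref{key} gives (a). Clearly (a) implies (b).

For the rest of the section we assume (b), and we prove (c). Let $\chi$ be the cutoff centered at $z$ associated with $\phi\in\Phi_r$. For $f\in\mathcal R$, the quantity $T_\chi f(z)$ is continuous in $z$ and bounded by $T_*f(z)$. So Lemma \ref{dual} applies at every $z\in\Gamma$. With $k$ as in \eqref{radial}, we obtain
\begin{gather}
|s*\phi(z)|\le C\,\omega(r),\label{bisect}\\
\int_{\Gamma\setminus\overline{D(z,r)}}|k|\,d\mu\le C,\label{mass}
\end{gather}
where $C$ is independent of $z$, $r$ and $\phi\in\Phi_r$. Note that \eqref{mass} is invariant under dilations.

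\begin{lemm}\label{rigid}
Every blow-up of $\Gamma$ is either the whole plane or a finite union of lines through one point.
\end{lemm}

\begin{proof}
Let $(E,S)$ be a blow-up. Passing to the limit in \eqref{bisect}, we get $S*\phi=0$ on $E$ for all $\phi\in\bigcup_r\Phi_r$. By density,
\begin{equation}\label{zero}
S*\phi=0\ \text{ on }E\quad\text{for every radial }\phi\in L^1(\CC).
\end{equation}
Let $G_t$ be the heat kernel. Off $E$ we have $S*G_t\to\pm1$ as $t\to0$, so
\begin{equation}\label{heat}
E=\{p\in\CC:\ S*G_t(p)=0\text{ for all }t>0\}.
\end{equation}
If $S=0$, then $E=\CC$. Assume that $S\ne0$, and fix $t_0$ with $S*G_{t_0}\not\equiv0$. This function is real-analytic, and its zero set $Z$ contains $E$. We use the standard structure of such a set in the plane: $Z$ has zero area, and outside a closed discrete set $Z_0$ it is locally a regular analytic arc.

\emph{Step 1: $E$ is a locally finite union of lines.} Let $p\in E\setminus Z_0$. An arc of $Z$ divides a neighborhood of $p$ into two parts, on each of which $S$ is constant. By \eqref{zero} the two constants are opposite, so the whole arc lies in $E$. If $q$ is a point of the arc with curvature $\kappa$, the mean of $S$ on $D(q,\rho)$ is $\pm\frac{2}{3\pi}\kappa\rho+o(\rho)$. By \eqref{zero}, $\kappa=0$. So the arc is a segment of a line $L$. Each $S*G_t$ vanishes on $L$ by analyticity, and $L\subset E$ by \eqref{heat}.

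Let $\mathcal L$ be the family of all lines contained in $E$. There are arbitrarily large circles centered at $0$ which are not contained in $Z$, and each of them meets $Z$ in a finite set. Hence $\mathcal L$ is locally finite. A point of $E$ on no line of $\mathcal L$ would thus be isolated in $E$, which \eqref{zero} forbids.

\emph{Step 2: $\mathcal L$ is invariant under reflection in each of its lines.} Take coordinates in which the line is $\{y=0\}$. Let $u(x,y,t)$ be the heat extension of $S(x,y)+S(x,-y)$. It is even in $y$ and vanishes for $y=0$. Therefore $\partial_y^{2j}u=(\partial_t-\partial_x^2)^ju$ vanishes for $y=0$, and so do the odd derivatives in $y$. By analyticity $u=0$. Thus $S$ is odd in $y$, and $E$ is symmetric by \eqref{heat}.

\emph{Step 3: no two lines of $\mathcal L$ are parallel.} Choose $p\in E$ and $\rho>0$ so that $D(p,\rho)$ meets only one line of $\mathcal L$, and let $\phi\in\Phi_\rho$. Since $S*\phi(p)=0$, as $\xi\to\infty$ we have
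\[
k_\infty(\xi):=\int\frac{S(w)\phi(w-p)}{w-\xi}\,dA(w)=-\frac{c}{(\xi-p)^2}+O(|\xi|^{-3}).
\]
Here $c=\int S(w)\phi(w-p)(w-p)\,dA(w)$. This is not zero, because $S$ equals $1$ on one half of $D(p,\rho)$ and $-1$ on the other.

Take $p_j\in\Gamma_j$ tending to $p$, and define $k_j$ in the same way from $s_j$ and $p_j$. On $\{|\xi-p|>2\rho\}$ we have $k_j\to k_\infty$ locally uniformly. So the measures $k_j\,\bar\partial s_j=\bar\partial(k_js_j)$ converge there to $k_\infty\bar\partial S$ as distributions. By \eqref{mass} their total variations are bounded. Since $S$ jumps by $2$ across each line, $|\bar\partial S|$ is length on $E$. We conclude that
\[
\int_E\frac{|d\xi|}{1+|\xi|^2}<\infty .
\]
If two lines were parallel, Step 2 would produce an infinite family of equally spaced parallel lines in $E$. The last integral would then diverge like the harmonic series.

\emph{Step 4: the lines are concurrent.} By Step 2, each intersection point of two lines is the center of a nontrivial rotation preserving $\mathcal L$. If there were two such points, the commutator of the two rotations would be a nontrivial translation preserving $\mathcal L$. Some line of $\mathcal L$ is transversal to this translation, so it would be moved to a different parallel line. This contradicts Step 3.
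\end{proof}

\begin{lemm}\label{vanish}
We have $\sup_z\beta(z,r)\to0$ as $r\to0$.
\end{lemm}

\begin{proof}
It suffices to show that every blow-up $E$ is a single line. All blow-ups are connected by Lemma \ref{rigid}, so $\Gamma$ has bounded turning by Lemma \ref{turn}. By Ahlfors' theorem \cite{A}, $\Gamma$ is the image of the unit circle under a quasiconformal homeomorphism $\Psi$ of the plane.

Let $E$ come from $z_j=\Psi(\zeta_j)$ and $r_j$. Choose $t_j>0$ with $|\Psi(\zeta_j(1+t_j))-z_j|=r_j$. Then $t_j\to0$. The maps
\[
\Psi_j(w)=\frac{\Psi(\zeta_j(1+t_jw))-z_j}{r_j}
\]
are uniformly quasiconformal, with $\Psi_j(0)=0$ and $|\Psi_j(1)|=1$. A subsequence converges locally uniformly, together with the inverses, to a homeomorphism $\Psi_\infty$ of the plane. The circles $\Psi_j^{-1}(\Gamma_j)$ converge to $i\R$, so $E=\Psi_\infty(i\R)$. Among the sets in Lemma \ref{rigid}, only a single line is homeomorphic to $\R$.
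\end{proof}

It remains to recover the rate of decay without any loss.

\begin{lemm}\label{improve}
There is a constant $C_1$ such that, for small $r$ and $0<\theta<1/2$,
\[
\beta(z,\theta r)\le C_1\theta\,\beta(z,r)+C_1\theta^{-1}\omega(r).
\]
\end{lemm}

\begin{proof}
By Lemmas \ref{vanish} and \ref{sides}, $\delta=\beta(z,r)=\beta^*(z,r)$ is small. Apply a similarity taking $D(z,r)$ to the unit disc, and keep the names $\Gamma$ and $s$. We can arrange that $s=\sign y$ in the unit disc outside the strip $\{|y|\le\delta\}$.

Fix $\phi\in\Phi_{1/2}$ once and for all, and put $u=s*\phi$ and $u_0=(\sign y)*\phi$. On $D(0,1/2)$, the derivatives of $u-u_0$ of order at most two are $O(\delta)$. The function $u_0$ depends only on $y$, is smooth and odd, and has $u_0'(0)>0$. Therefore $|\nabla u(0)|\gtrsim1$, and $|\nabla^2u|\lesssim\delta$ on $D(0,1/2)\cap\{|y|\le\delta\}$.

If $w\in\Gamma\cap D(0,\theta)$, the segment $[0,w]$ lies in this last set. Taylor's formula and \eqref{bisect} give
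\[
|\langle\nabla u(0),w\rangle|\le|u(w)|+|u(0)|+C\delta\theta^2\lesssim\omega(r)+\delta\theta^2 .
\]
The lemma follows by using the line through $0$ orthogonal to $\nabla u(0)$.
\end{proof}

Fix $\theta$ with $C_1\theta\le1/4$. Choose $r_0$ so that, for $r\le r_0$, Lemma \ref{improve} applies and $\omega(r)\le2\omega(\theta r)$. The function $q(r)=\sup_z\beta(z,r)/\omega(r)$ is bounded for $r\ge\theta r_0$. For $r\le r_0$ it satisfies $q(\theta r)\le\frac12q(r)+2C_1/\theta$. Hence $q$ is bounded. This is (c), and Theorem \ref{t2} is proved.\qed

\section{The proof of Theorem \ref{t3}}

In both cases we write $Rf$ in terms of the Cauchy Integral of a function $h$, which is $f$ times a unit vector determined by the tangent space. By \eqref{osc}, the mean of $h$ on a ball can be large only if the tangent space is nearly constant there. This makes the factor $F_B$ in \eqref{main} small.

\subsection*{Chord-arc curves}
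Write $dw=\tau\,d\mu$ and $h=f\bar\tau$. Since $f$ is real, $\overline{Rf}=\pi i\,Th$, and the same holds for the truncations. Fix $z$ and $B=B(z,r)$, and put $m=M^2(Th)(z)$ and $\lambda=h_B$. By \eqref{main} and \eqref{Fbeta} it is enough to prove that
\begin{equation}\label{goal}
|\lambda|\,\beta^*(z,r)\lesssim m .
\end{equation}
By \eqref{osc} we may assume that $r$ is small, and also that $\lambda\ne0$.

Let $K$ be the chord-arc constant and let $\gamma$ be the arc-length parametrization with $\gamma(0)=z$. Put $\ell=2Kr$, $J=[-\ell,\ell]$ and $v=\bar\lambda/|\lambda|$. Write $f\circ\gamma=\sigma|f\circ\gamma|$ with $\sigma=\pm1$. Then $|\lambda|\,|\gamma'-\sigma v|\le2|h\circ\gamma-\lambda|$, so \eqref{osc} gives
\[
X:=\int_J|\gamma'-\sigma v|\,dt\lesssim\frac{rm}{|\lambda|}.
\]
Changing the signs of both $\sigma$ and $v$ if necessary, we may assume that $N=\{t\in J:\sigma(t)=-1\}$ has measure at most $|J|/2$. By continuity, each density point of $N$ lies in an interval $I\subset J$ with $\int_I\sigma\,dt=0$. For such an interval,
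\[
\frac{|I|}K\le\Big|\int_I\gamma'\,dt\Big|\le\int_I|\gamma'-\sigma v|\,dt .
\]
Vitali's covering lemma gives $|N|\le5KX$. Hence $\int_J|\gamma'-v|\,dt\le\delta r$, where $\delta=(1+10K)X/r$, and so
\[
|\gamma(t)-z-tv|\le\delta r,\qquad t\in J .
\]

We claim that $\beta^*(z,r)\le\delta$, which proves \eqref{goal}. We may assume that $\delta<1$. Note that $B\subset\gamma(J)$. Replace $\gamma(J)$ by the polygonal path with vertices $\gamma(-\ell)$, $z-\ell v$, $z+\ell v$, $\gamma(\ell)$. Both paths lie in the strip of half-width $\delta r$ around $z+\R v$, so winding numbers about points outside the strip do not change. The new closed curve meets $D(z,r)$ exactly in a diameter, traversed once. Thus the winding numbers of $\Gamma$ on the two caps of $D(z,r)$ outside the strip differ by one, and the claim follows.

\subsection*{Lipschitz domains}
Let $\Gamma=\partial\Omega\subset\R^{n+1}$, with outer unit normal $\mathbf n$. We use the Clifford algebra generated by $\R^{n+1}$ with $x^2=-|x|^2$, and the Cauchy--Clifford operator
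\[
Th(z)=\frac2{|S^n|}\operatorname{p.v.}\int_\Gamma\frac{z-w}{|z-w|^{n+1}}\,\mathbf n(w)\,h(w)\,d\mu(w).
\]
It is bounded on $L^2(\mu)$ and satisfies $T^2=I$ and $T1=1$ (see \cite{MMV}). Apart from these facts, the proof of Lemma \ref{key} used only the standard kernel estimates and the regularity of the measure, which is now $\mu(B(z,r))\approx r^n$. So that lemma holds here.

Let $B=B(z,r)$, and let $s=1$ in $\Omega$ and $s=-1$ outside. The divergence theorem in $\Omega\setminus\overline{D(z,r)}$ gives, for almost every $r$,
\[
F_B=1-T_B1(z)=-\fint_{\partial D(z,r)}s .
\]
The truncations are left-continuous in $r$, so it suffices to consider these radii.

Take $h=f\mathbf n$. Then $Th=2|S^n|^{-1}Rf$, and likewise for the truncations. Put $m=M^2(Th)(z)$ and $\lambda=h_B=(\lambda',\lambda_{n+1})\in\R^{n+1}$. By \eqref{main} we must show that $|F_B|\,|\lambda|\lesssim m$, and by \eqref{osc} we may take $r$ small. Choose coordinates in which $z=0$ and $\Omega$ is locally the region above the graph of a Lipschitz function $a$. Set
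\[
u(y)=\langle\lambda,(y,a(y))\rangle,\qquad y\in\R^n,\ |y|<r .
\]
Since $h$ is normal to the graph, $|\nabla u(y)|\lesssim|h(y,a(y))-\lambda|$. By \eqref{osc} and telescoping,
\begin{equation}\label{grad}
\fint_{|y|<2^{-j}r}|\nabla u|\,dy\lesssim(j+1)\,m,\qquad j\ge0 .
\end{equation}
For $\theta\in S^{n-1}$ let $V(\theta)=\sup_{0<t<r}|u(t\theta)|$. As $u(0)=0$, \eqref{grad} gives
\begin{equation}\label{V}
\int_{S^{n-1}}V(\theta)\,d\theta\le\int_{|y|<r}\frac{|\nabla u(y)|}{|y|^{n-1}}\,dy\lesssim rm .
\end{equation}

Since $\nabla u=\lambda'+\lambda_{n+1}\nabla a$, the case $j=0$ of \eqref{grad} shows that $|\lambda|\lesssim|\lambda_{n+1}|+m$. If $|\lambda_{n+1}|\le m$ we are done, because $|F_B|\le1$. Otherwise $|\lambda|\approx|\lambda_{n+1}|$. The hyperplane $\lambda^\perp$ is then the graph of a linear function $a_0$, and $a-a_0=u/\lambda_{n+1}$.

This hyperplane bisects $\partial D(0,r)$. So $|F_B|$ is at most twice the proportion of the sphere which lies between the graphs of $a$ and $a_0$. Consider the half-circle $\{(r\theta\cos\alpha,r\sin\alpha):|\alpha|<\pi/2\}$. Its points between the two graphs are within $V(\theta)/|\lambda_{n+1}|$ of a line through its center. They therefore have angular measure at most $CV(\theta)/(r|\lambda|)$. Integrating in $\theta$ and using \eqref{V}, we obtain $|F_B|\lesssim m/|\lambda|$. This completes the proof.\qed

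\end{document}
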